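\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Real-rooted polynomials and balanced complexes]{Real-rooted integer polynomials are face polynomials of balanced complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E45; Secondary 05D05, 11R80, 26C10}

\keywords{Real-rooted polynomials, $f$-vectors, balanced complexes, discriminants}

\begin{abstract}
We prove the conjecture of Bell and Skandera that a polynomial with positive integer coefficients, constant term $1$ and only real roots counts the faces of a simplicial complex by size. Moreover, the complex can always be chosen to be balanced, although it cannot always be chosen to be flag. It follows that the balanced form of the Nevo--Petersen conjecture holds for every flag sphere whose $h$-polynomial has only real roots.
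\end{abstract}

\maketitle

\section{Introduction}

When a polynomial arises from a counting problem, one often asks whether all its roots are real. The question can be turned around: must a real-rooted polynomial with positive integer coefficients count something? Take, for instance, the {\em face polynomial} $\sum_{F\in\Delta}t^{|F|}$ of a finite simplicial complex $\Delta$, and let
\begin{equation}\label{poly}
f(t)=1+a_1t+\cdots+a_dt^d=(1+z_1t)\cdots(1+z_dt),
\end{equation}
where the $a_i$ are positive integers and the $z_i$ are real. If the $z_i$ are integers, then $f$ counts the cliques of the complete multipartite graph with classes of sizes $z_1,\ldots,z_d$. Bell and Skandera \cite{BS} conjectured that $f$ is a face polynomial whether or not the $z_i$ are integers.

They proved that $f$ counts the monomials in a multicomplex, that the conjecture is true when all roots of $f$ lie in $[-1,0)$, and that it has at most finitely many exceptions in each degree. Mu and Welker \cite{MW} gave a further sufficient condition and verified the conjecture for several classical families. To our knowledge, the general case has remained open.

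A complex is {\em $d$-colorable} if its vertices can be given $d$ colors so that no face repeats a color. It is {\em balanced} if this is possible with $d$ equal to the size of a largest face; purity is not required. The multipartite examples are balanced, and we prove the conjecture with this property retained.

\begin{theorem}\label{main}
Every polynomial with positive integer coefficients, constant term $1$ and only real roots is the face polynomial of a balanced simplicial complex.
\end{theorem}

Theorem~\ref{main} contains the three results of Bell and Skandera just mentioned. By a theorem of Bj\"orner, Frankl and Stanley \cite{BFS}, it also shows that $f$ is the $h$-polynomial of a balanced Cohen--Macaulay complex.

The proof grows out of the argument by which Kung and Royle \cite{KR} characterized the graphs with integral flow roots. They compare a real-rooted polynomial with one whose roots are equal, and observe that the comparison improves when the roots are integers \cite[Lemma 3.2]{KR}. The extremal coefficients are then the clique numbers of a Tur\'an graph. Their improved inequality forces a decomposition, to which induction applies.

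In our setting the $z_i$ are conjugate algebraic integers, and it is their discriminant that keeps them apart. This way of using discriminants goes back to Schur \cite{Schur} and Siegel \cite{Siegel}. The resulting inequality shows that either two consecutive coefficients are realized by a complex assembled from Tur\'an graphs, or we may subtract $1$ from every $z_i$ and use induction. Section~\ref{flag} gives an application to flag spheres and shows that ``balanced'' cannot be replaced by ``flag''.

\section{Preliminaries}

We write $f_i(\Delta)$ for the number of faces of $\Delta$ with $i$ {\em vertices}. The {\em Tur\'an graph} with $n$ vertices and $D$ classes is the complete $D$-partite graph whose classes, possibly empty, differ in size by at most one. Let $T_D(n,i)$ be its number of $i$-cliques.

Let $1\le m\le d$. Every positive integer $N$ has an expansion into positive terms
\begin{equation}\label{cascade}
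N=\sum_{i=i_0}^{m}T_{d-m+i}(n_i,i),\qquad i_0\ge1,
\end{equation}
obtained by choosing $n_m,n_{m-1},\ldots$ in turn as large as possible. Put
$$
\partial_{d,m}(N)=\sum_{i=i_0}^{m}T_{d-m+i}(n_i,i-1).
$$

\begin{theorem}[Frankl, F\"uredi and Kalai \cite{FFK}]\label{ffk}
The least value of $f_{m-1}$ among $d$-colorable complexes with $f_m=N$ is $\partial_{d,m}(N)$. Positive integers $a_1,\ldots,a_m$ are the numbers $f_1,\ldots,f_m$ of a $d$-colorable complex if and only if $\partial_{d,i}(a_i)\le a_{i-1}$ for $2\le i\le m$.
\end{theorem}

In particular, $\partial_{d,m}$ is nondecreasing, $\partial_{d,m}(N)\le mN$, and $\partial_{d,m}\bigl(\binom dm\bigr)=\binom d{m-1}$.

For a list $z=(z_1,\ldots,z_d)$ of real numbers, let $e_i(z)$ be the $i$th elementary symmetric function, let $p_i(z)=e_i(z)/\binom di$, and let $z-1=(z_1-1,\ldots,z_d-1)$. Our inductive step is a construction from \cite{BFS}.

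\begin{lemma}\label{shift}
Let $k<d$. Suppose that some $d$-colorable complex has $f_i=e_i(z-1)$ for $i\le k$ and $f_{k+1}\ge e_{k+1}(z-1)$. Then some $d$-colorable complex has $f_i=e_i(z)$ for $i\le k$ and $f_{k+1}\ge e_{k+1}(z)$.
\end{lemma}

\begin{proof}
Add one new vertex of each color. Take as faces all unions of an old face $F$ with a set of new vertices whose colors do not occur in $F$. The number of faces of size $j$ becomes $\sum_i\binom{d-i}{j-i}f_i$, while $e_j(z)=\sum_i\binom{d-i}{j-i}e_i(z-1)$.
\end{proof}

For $1\le m\le d$, the $(d-m)$th derivative of $\prod(x-z_i)$ is a constant multiple of
$$
\sum_{i=0}^m(-1)^i\binom mi p_i(z)x^{m-i}.
$$
We call its roots $y_1,\ldots,y_m$ the {\em derived roots of order $m$}. By Rolle's theorem they are real, they lie between $\min z_i$ and $\max z_i$, and they are distinct if the $z_i$ are. They satisfy $p_i(y)=p_i(z)$ for $i\le m$, and translating $z$ translates $y$.

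If $p_1,\ldots,p_m$ are positive, then so are the $y_i$, even when some $z_i$ are negative. Their geometric and harmonic means are
\begin{equation}\label{means}
G=p_m^{1/m},\qquad H=p_m/p_{m-1}.
\end{equation}
By the inequalities of Newton and Maclaurin, both $p_i/p_{i-1}$ and $p_i^{1/i}$ are then nonincreasing for $1\le i\le m$.

\section{Polynomials with conjugate real roots}

A {\em conjugate system} of degree $d$ is the list of roots of a monic irreducible integer polynomial of degree $d$ whose roots are all real. In this section we sharpen the inequality $G\ge H$ for conjugate systems.

For a monic polynomial $Q$ with distinct real roots $x_1,\ldots,x_n$, where $n\ge2$, put
$$
\disc Q=\prod_{i<j}(x_i-x_j)^2,\qquad
\nu(Q)=\left(\frac{\disc Q}{1^12^2\cdots n^n}\right)^{2/(n(n-1))}.
$$
We also write $\nu(x)$ for $\nu(Q)$. Multiplying the roots by $c$ multiplies $\nu$ by $c^2$. The Hermite polynomial $\exp(-\frac12\frac{d^2}{dx^2})x^n$ has $\nu=1$ \cite[\S6.71]{Szego}.

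The first lemma and its heat-flow proof belong to finite free information theory; see Garza-Vargas, Srivastava and Stier \cite{GSS}. We include the argument for completeness.

\begin{lemma}\label{derivative}
If $n\ge3$, then $\nu(Q'/n)\ge\nu(Q)$.
\end{lemma}

\begin{proof}
For $t\ge0$ let $Q_t=\exp(-\frac t2\frac{d^2}{dx^2})Q$. While its roots $x_i$ are real and distinct, they move with velocities $v_i=\sum_{j\ne i}(x_i-x_j)^{-1}$. Thus $\sum v_i=0$ and
$$
\frac{d}{dt}\log\disc Q_t=2\sum_i v_i^2.
$$
As the discriminant increases, the roots stay real and distinct for all $t\ge0$. The polynomial $Q_t'/n$ follows the same flow, so the same formula holds for its roots $y_a$ and their velocities $u_a$.

We have $\sum_i(y_a-x_i)^{-1}=0$. Let $\xi_a$ be the unit vector in the direction of $((y_a-x_i)^{-1})_i$. Partial fractions show that $\xi_1,\ldots,\xi_{n-1}$ form an orthonormal basis of the hyperplane perpendicular to $(1,\ldots,1)$. Let $\Pi$ be the orthogonal projection onto this hyperplane and let $V=\operatorname{diag}(v_i)$. Differentiating the equation for $y_a$ gives $u_a=\xi_a^{T}V\xi_a$, and so
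$$
\sum_a u_a^2\le\operatorname{tr}(\Pi V\Pi V)=\frac{n-2}{n}\sum_i v_i^2.
$$
Hence $\nu(Q_t)/\nu(Q_t'/n)$ is nondecreasing in $t$. As $t\to\infty$, the polynomial $t^{-n/2}Q_t(x\sqrt t)$ tends to the Hermite polynomial, and likewise in degree $n-1$. The ratio therefore tends to $1$, and is at most $1$ at $t=0$.
\end{proof}

The next lemma is a convenient weakening of an inequality of Siegel \cite{Siegel}.

\begin{lemma}\label{siegel}
If distinct positive numbers $x_1,\ldots,x_n$, with $n\ge2$, have arithmetic mean $A$ and geometric mean $\Gamma$, then $A^2-\Gamma^2\ge(n-1)\nu(x)$.
\end{lemma}

\begin{proof}
For $\alpha>0$, the function $\prod_{i<j}(x_i-x_j)^2\prod_i x_i^\alpha e^{-x_i}$ attains a maximum on the positive orthant. At a maximum, $Q=\prod(x-x_i)$ satisfies $xQ''+(\alpha-x)Q'+nQ=0$, so $Q$ is the monic Laguerre polynomial with parameter $\alpha-1$. For its roots,
$$
A=\alpha+n-1,\qquad \Gamma^n=\prod_{i=0}^{n-1}(\alpha+i),\qquad
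\disc Q=\prod_{j=1}^n j^j(\alpha+j-1)^{j-1};
$$
see \cite[\S\S6.7, 6.71]{Szego}. The ratio $\Gamma/A$ takes every value in $(0,1)$ as $\alpha$ varies. After rescaling the given numbers, we may thus choose $\alpha$ so that they have the same two means as the Laguerre roots. Their discriminant is then at most $\disc Q$. Two applications of the arithmetic-geometric mean inequality give
\begin{align*}
\nu(x)&\le\prod_{i=0}^{n-1}(\alpha+i)^{2i/(n(n-1))}\le\alpha+\frac{2n-1}{3},\\
\Gamma^2&\le\frac1n\sum_{i=0}^{n-1}(\alpha+i)(\alpha+n-1-i)
=\alpha^2+(n-1)\alpha+\frac{(n-1)(n-2)}6.
\end{align*}
Therefore $A^2-\Gamma^2\ge(n-1)(\alpha+\frac{5n-4}{6})\ge(n-1)\nu(x)$.
\end{proof}

Arithmetic enters through Voight's enumeration \cite{Voight} of the totally real fields of root discriminant at most $14$. We need two facts from it. The least discriminants of totally real fields of degrees $3,4,5,6,7$ are
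$$
49,\quad 725,\quad 14641,\quad 300125,\quad 20134393,
$$
and every totally real field of degree $d\ge8$ has discriminant greater than $11.3^d$.

\begin{lemma}\label{arithmetic}
A conjugate system $z$ of degree $d\ge3$ has $\nu(z)\ge 3/(2(d-1))$.
\end{lemma}

\begin{proof}
The discriminant of the minimal polynomial is at least that of the field $\mathbb Q(z_1)$. We must compare it with
$$
E_d=\left(\frac{3}{2(d-1)}\right)^{d(d-1)/2}\prod_{j=1}^d j^j.
$$
For $d=3,\ldots,7$, the number $E_d$ is less than $46$, $500$, $5000$, $60000$ and $10^6$ respectively. For $d\ge8$ we use the Euler--Maclaurin estimate
$$
\sum_{j=1}^d j\log j\le\left(\frac{d(d+1)}2+\frac1{12}\right)\log d-\frac{d^2-1}4
$$
together with $\log\frac d{d-1}\le\frac1{d-1}$. These give
\begin{align*}
\frac{\log E_d}{d}&\le\log d-\frac d4+\frac{d-1}2\log\frac32+\frac12+\frac{\log d+3}{12d}\\
&\le\log d-0.047d+0.36<2.42<\log 11.3.\qedhere
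\end{align*}
\end{proof}

We can now prove the inequality that takes the place of \cite[Lemma 3.2]{KR}.

\begin{lemma}\label{gap}
Let $z$ be a conjugate system of degree $d\ge3$, let $2\le m\le d$, and suppose that $p_1,\ldots,p_m$ are positive. Then the means \eqref{means} satisfy
$$
\left(\frac GH\right)^2\ge1+\frac{3}{2G^2}\cdot\frac{m-1}{d-1}.
$$
\end{lemma}

\begin{proof}
By Lemmas~\ref{derivative} and~\ref{arithmetic}, the derived roots of order $m$ satisfy $\nu(y)\ge3/(2(d-1))$. Their reciprocals have arithmetic mean $1/H$, geometric mean $1/G$, and $\nu$-value $\nu(y)/G^4$. Apply Lemma~\ref{siegel} to the reciprocals.
\end{proof}

\section{Cliques in Tur\'an graphs}

Here we bound $\partial_{d,m}$ from above, in a form that can be set against Lemma~\ref{gap}. In the first two lemmas $1\le j<D$ and $t_i(n)=T_D(n,i)/\binom Di$.

\begin{lemma}\label{turan}
If $n\ge D$ and $g=t_{j+1}(n)^{1/(j+1)}$, then
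$$
t_j(n)\le g^j\left(1+\frac{j}{D-1}\min\left\{\frac1{12},\frac1{5g^2}\right\}\right).
$$
\end{lemma}

\begin{proof}
Write $c=n/D=q+x$, with $q$ a positive integer and $0\le x<1$, and put $\kappa_0=j/(D-1)$. Let $y$ be the derived roots of order $j+1$ of the list of class sizes. They lie in $[q,q+1]$, have mean $c$, and have geometric mean $g\le c$. Denoting averages over $y$ by angle brackets, we have
$$
\log\frac{t_j(n)}{g^j}
=\Bigl\langle\log\frac yc\Bigr\rangle+\log\Bigl\langle\frac cy\Bigr\rangle
\le\Bigl\langle\frac cy-1-\log\frac cy\Bigr\rangle
=\langle\rho(y)(y-c)^2\rangle,
$$
where $\rho(y)=\int_0^1u\,(c+u(y-c))^{-2}\,du$ is convex and decreasing.

The second and third moments of $r$ numbers with sum zero are $-(r-1)p_2$ and $\frac12(r-1)(r-2)p_3$. Comparing $y$ with the class sizes, we get
$$
\langle(y-c)^2\rangle=\kappa_0x(1-x),\qquad
\langle(y-c)^3\rangle=\kappa_0\kappa_1x(1-x)(1-2x),
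$$
where $\kappa_1=(j-1)/(D-2)\in[0,1]$, with $\kappa_1=0$ if $j=1$. Bound $\rho$ by its chord over $[q,q+1]$. The result is $\kappa_0x(1-x)$ times a convex combination of $\rho(q)$ and $\rho(q+1)$, in which the weight of $\rho(q)$ lies between $x$ and $1-x$.

The function $u-1-\log u$ is at most $(u-1)^2/(u+1)$ for $u\ge1$ and at most $(u-1)^2/(2u)$ for $0<u\le1$. With $\zeta=\max\{x,1-x\}$, it follows that $\log(t_j(n)/g^j)\le\kappa_0\eta$, where
$$
\eta=x(1-x)\left(\frac{\zeta}{q(c+q)}+\frac{1-\zeta}{2c(q+1)}\right).
$$
For $q=1$, maximizing over $x$ gives $\eta<0.078$ and $c^2\eta<0.186$; the maxima occur near $x=0.36$ and $x=0.67$. For $q\ge2$ we have $\eta\le x(1-x)/(q(c+q))\le1/32$ and
$$
c^2\eta\le\frac{x(1-x)(2+x)^2}{2(4+x)}<0.18.
$$
In all cases $e^{\kappa_0\eta}\le1+1.05\kappa_0\eta$, and the lemma follows.
\end{proof}

For $\mu>0$ define
$$
B_j(\mu)=\max_{n\ge0}\bigl((j+1)t_j(n)-\mu\,t_{j+1}(n)\bigr).
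$$

\begin{lemma}\label{tangent}
If $\mu\ge j$, then $B_j(\mu)\le1$. If $\mu\le j$, then the maximum is attained at some $n\ge D$. In addition, $B_1(\mu)\le\max\{1,2/\mu-1\}$.
\end{lemma}

\begin{proof}
Put $s=D-j$. The expression being maximized is a positive multiple of $T_D(n,j)-(\mu/s)T_D(n,j+1)$. When a vertex is added, the latter changes by $c_{j-1}-(\mu/s)c_j$, where $c_i$ counts the $i$-cliques among the neighbors of the new vertex. A $(j-1)$-clique of neighbors misses $s$ of the $D-1$ neighboring classes. So for every positive integer $q$ we have $jc_j\le sqc_{j-1}$ when $n<qD$, and $jc_j\ge sqc_{j-1}$ when $n\ge qD$.

This shows that the maximum exists, proves the second assertion, and gives $B_j(j/q)=q^j$. Since $B_j$ is nonincreasing, the first assertion follows. Since $B_1$ is also convex, $B_1(\mu)\le3-2\mu\le2/\mu-1$ for $\frac12\le\mu\le1$. For $\mu\le\frac12$ we have $B_1(\mu)\le\lceil1/\mu\rceil\le2/\mu-1$.
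\end{proof}

Given $2\le k<d$, we shall use the notation
$$
m=k+1,\qquad s=d-k,\qquad \kappa=\frac{k}{d-1},\qquad
w_j=\frac{\binom{s+j}{j}}{(j+1)\binom dk}.
$$
Note that $0<\kappa\le1$. We have $w_{k-1}=1/d$, and $w_{j-1}/w_j=(j+1)/(s+j)\le\kappa$ for $j<k$. Also $\binom{s+j}j/(j+1)=\binom{s+j}{j+1}/s$. Hence, for $1\le i<k$,
\begin{equation}\label{weights}
w_{k-i}\le\frac{\kappa^{i-1}}d=\frac{\kappa^{i}}{k+\kappa},\qquad
w:=\sum_{j=1}^{k-1}w_j=\frac1s\left(1-\frac{s+1}{\binom dk}\right).
\end{equation}

\begin{lemma}\label{shadow}
Let $N=\binom dmG^m$ be an integer, where $G\ge1$. Then
$$
\partial_{d,m}(N)-1<\binom dkG^k(1+L),
$$
where $L$ is either of
\begin{align*}
L_1&=\frac\kappa{12}+\sum_{j=1}^{k-1}\frac{w_j}{G^k}\max\left\{1,\Bigl(1+\frac\kappa{12}\Bigr)\Bigl(\frac{jG}k\Bigr)^j\right\},\\
L_2&=\frac\kappa{5G^2}+\frac{w_1}{G^k}\max\left\{1,\frac{2G}k-1\right\}
+\sum_{j=2}^{k-1}\frac{w_j}{G^k}\max\left\{1,\Bigl(\frac{jG}k\Bigr)^j+\frac{3\kappa}5G^{j-2}\right\}.
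\end{align*}
\end{lemma}

\begin{proof}
Expand $\partial_{d,m}(N)-(\mu/s)N$ by \eqref{cascade}. The term with $i=1$, if present, is less than $1$. The term with $i=j+1\ge2$ is at most $\binom{s+j}jB_j(\mu)/(j+1)$, where $B_j$ is formed with $D=s+j$. As $B_j\ge0$, we obtain
\begin{equation}\label{linear}
\frac{\partial_{d,m}(N)-1}{\binom dk}<\frac{\mu G^m+B_k(\mu)}m+\sum_{j=1}^{k-1}w_jB_j(\mu).
\end{equation}
By Lemma~\ref{tangent}, either $B_j(\mu)\le1$ or Lemma~\ref{turan} applies at a maximizing $n$. In that lemma $j/(D-1)\le\kappa$.

First take $\mu=k\tau/G$, where $\tau=1+\kappa/12$. For all $g>0$,
\begin{equation}\label{young}
(j+1)g^j-\frac kGg^{j+1}\le\Bigl(\frac{jG}k\Bigr)^j.
\end{equation}
Thus $B_j(\mu)\le\max\{1,\tau(jG/k)^j\}$, and \eqref{linear} gives the bound with $L_1$.

Next take $\mu=k/G+(k-2)\kappa/(5G^3)$. For $2\le j\le k$, the arithmetic-geometric mean inequality gives
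$$
(j+1)g^{j-2}-\frac{k-2}{G^3}g^{j+1}\le3G^{j-2}.
$$
With \eqref{young}, this yields $B_j(\mu)\le\max\{1,(jG/k)^j+\frac35\kappa G^{j-2}\}$. Lemma~\ref{tangent} gives $B_1(\mu)\le\max\{1,2G/k-1\}$. Substitution in \eqref{linear} gives the bound with $L_2$.
\end{proof}

\section{Complexes with prescribed face numbers}

Subtracting $1$ may make some of the $z_i$ negative, so the induction needs a statement that allows roots of either sign.

\begin{theorem}\label{strong}
Let $z$ be a conjugate system of degree $d\ge3$, let $a_i=e_i(z)$, and let $1\le k<d$. Suppose that $a_i\ge\binom di$ for $1\le i\le k$. Then there is a $d$-colorable complex with $f_i=a_i$ for $i\le k$ and $f_{k+1}\ge a_{k+1}$.
\end{theorem}

\begin{proof}
We use induction on $k$ and, for fixed $k$, on the positive integer $a_1$.

Let $k=1$. The Tur\'an graph with $a_1$ vertices and $d$ classes has at least $\binom d2\bigl(p_1^2-\frac1{4(d-1)}\bigr)$ edges. If $a_2>0$, then Lemma~\ref{gap} with $m=2$ says that $a_2\le\binom d2\bigl(p_1^2-\frac3{2(d-1)}\bigr)$. So this graph has at least $a_2$ edges.

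Now let $k\ge2$ and $m=k+1$. Take the complex supplied by the case $k-1$, and discard its faces of size greater than $k$ and its surplus faces of size $k$. This realizes $a_1,\ldots,a_k$. We are finished if $a_m\le0$, and by Theorem~\ref{ffk} we are also finished if $a_m>0$ and $\partial_{d,m}(a_m)\le a_k$.

It remains to consider $a_k<\partial_{d,m}(a_m)$. Since $a_k\ge\binom dk$, this forces $a_m>\binom dm$. By Lemma~\ref{descent} below, the conjugate system $z-1$ satisfies the hypothesis with the same $k$. As $e_1(z-1)=a_1-d$, induction applies to it, and Lemma~\ref{shift} completes the proof.
\end{proof}

\begin{lemma}\label{descent}
Let $z$ be a conjugate system of degree $d$, let $a_i=e_i(z)$, and let $2\le k<d$ and $m=k+1$. Suppose that $a_i\ge\binom di$ for $i\le m$ and that $a_k<\partial_{d,m}(a_m)$. Then $p_i(z-1)\ge1$ for $1\le i\le k$.
\end{lemma}

\begin{proof}
Define $G\ge1$ and $H$ by \eqref{means}, so that $a_k=\binom dkG^m/H$. Since $a_k$ is an integer, Lemma~\ref{shadow} gives
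\begin{equation}\label{upper}
G/H<1+L
\end{equation}
for any $L$ that is at least $L_1$ or at least $L_2$. Put $M=G^2L/\kappa$. By Lemma~\ref{gap},
\begin{equation}\label{test}
F:=\frac{G^2}\kappa L(2+L)=2M+\frac{\kappa M^2}{G^2}>\frac32.
\end{equation}
We shall see that \eqref{test} fails when $G$ is small, and that \eqref{upper} gives the conclusion when $G$ is large.

\smallskip
{\em Case 1: $k=2$.} Take $L=L_2$, for which
$$
M=\frac15+\frac{\max\{1,G-1\}}{2+\kappa}.
$$
If $G\le2$, then $M\le0.7-\kappa/6$ and $M^2\le0.49-\kappa/5$. So $F\le1.4+0.16\kappa-\kappa^2/5<1.5$, contrary to \eqref{test}. Hence $G>2$, and $L\le\kappa/20+\kappa/8<\kappa/5$.

If $H<2$, then \eqref{upper} gives $G-1<1+2\kappa/5$. So $M\le0.7-\kappa/30$ and $F\le1.4-\kappa/15+0.49\kappa/4<1.5$, which is again impossible. Therefore $p_1\ge p_2/p_1\ge H\ge2$. It follows that $p_1(z-1)=p_1-1\ge1$ and $p_2(z-1)=p_2-2p_1+1\ge1$.

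\smallskip
From now on $k\ge3$. The function $j\log(j/k)$ is convex in $j$, so
\begin{equation}\label{fourninths}
(j/k)^j\le\max\{1/k,(1-1/k)^{k-1}\}\le4/9\qquad(1\le j<k).
\end{equation}
In Cases 2 and 3 we fix $k$ and $d$ and regard $G$ as a variable. Our bounds for $F$ are maxima of finitely many Laurent polynomials in $G$ with nonnegative coefficients. They are therefore convex, and need only be checked at the ends of an interval.

\smallskip
{\em Case 2: $\frac32\le G\le3$.} By \eqref{weights} and \eqref{fourninths}, $L_2$ is at most
\begin{equation}\label{middle}
L=\frac\kappa{5G^2}+\frac\kappa{k+\kappa}
\left[\Bigl(\frac49+\frac{3\kappa}{5G^2}\Bigr)\sum_{i=1}^{k-2}\frac{\kappa^{i-1}}{G^i}+\frac{\kappa^{k-2}}{G^k}\right].
\end{equation}
Let $Z$ be the value of the square bracket at $\kappa=1$. The bracket is at most $(1-\kappa)\frac4{9G}+\kappa Z$, and $k+\kappa=(1-\kappa)k+\kappa m$. Consequently
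$$
M\le\frac15+G^2\max\left\{\frac4{27G},\frac Zm\right\},\qquad F\le2M+\frac{M^2}{G^2}.
$$

At $G=\frac32$ we have $Z=\frac{64}{45}-\frac{11}5(\frac23)^k$. This is less than $0.78$, $0.99$, $1.14$, $1.23$ for $k=3,4,5,6$, and is always less than $1.43$. Thus $Z\le m/5$, so $M\le0.65$ and $F<1.49$. At $G=3$ we have $Z=\frac{23}{90}-\frac{13}{10}3^{-k}\le m/18$, so $M\le0.7$ and $F<1.46$. This contradicts \eqref{test}.

\smallskip
{\em Case 3: $1\le G\le\frac32$.} Take $L=L_1$. At $G=\frac32$ it is at most \eqref{middle}, term by term, so $F<1.5$ there. It suffices to find a lower bound for $G$ at which $F<1.5$ as well. By \eqref{fourninths},
\begin{equation}\label{low}
L\le\frac\kappa{12}+\sum_{j=1}^{k-1}w_j\max\{G^{-k},\tfrac12G^{j-k}\}.
\end{equation}

Suppose that $s\ge3$. Then $w<1/s\le1/3$. Also $w\le\kappa/2$: indeed $1/s\le\kappa/2$ unless $s=k=3$, and in that case $w=4/15$ and $\kappa=3/5$. At $G=1$ we thus have $L\le7\kappa/12$ and $L\le5/12$, so $F\le203/144<1.5$.

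Suppose that $s=1$. Then $\kappa=1$, $w_j=1/m$, and $a_k<\partial_{d,m}(a_m)\le ma_m$. Hence $H>1$. Lemma~\ref{gap} gives $G^4>G^2+\frac32$, and so $G>\frac43$. At $G=\frac43$ the sum in \eqref{low} equals
$$
\frac1m\left(\frac32-\frac{14}9\Bigl(\frac34\Bigr)^k\right)\le\frac14.
$$
Thus $L\le1/3$ and $F\le112/81<1.5$.

Suppose finally that $s=2$. Put $\lambda=3m/5$ and expand $\partial_{d,m}(a_m)-\lambda a_m$ by \eqref{cascade}. The term with index $i$ comes from a Tur\'an graph with $i+1$ classes and $n_i\ge i$ vertices. If $n_i>i$, each $(i-1)$-clique lies in at least two $i$-cliques, so the term is at most $-\frac15T_{i+1}(n_i,i-1)$. In particular, the term with $i=m$ is at most $-m(m+1)/10$. If $n_i=i$, the term is $i-\lambda$, and the positive terms of this kind total at most $\int_\lambda^m(u-\lambda)\,du=2m^2/25$.

Therefore $a_k<\lambda a_m$, that is, $H>\frac56$. Since $\kappa\ge\frac34$, Lemma~\ref{gap} gives $G^4>\frac{25}{36}(G^2+\frac98)$, and so $G>\frac98$. Here $w=\frac12-\frac3{d(d-1)}$, and $w\le5\kappa/9$ because $d^2-11d+54>0$. At $G=\frac98$ the sum in \eqref{low} is at most $(\frac89)^3w$. Thus $L<0.44$ and $L<0.48\kappa$, whence $F<1.49$.

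For every $s$, then, Case 3 contradicts \eqref{test}.

\smallskip
{\em Case 4: $G\ge3$.} Take $L=L_2$. By \eqref{fourninths}, the maximum attached to $w_j$ is at most $\frac23G^j$, and by \eqref{weights} we have $w_j\le1/d$. Hence
$$
L\le\frac\kappa{5G^2}+\frac2{3d(G-1)}\le\frac\kappa{5G^2}+\frac1{dG},
\qquad M\le\frac15+\frac Gk.
$$
If $k\ge2G$, then $M\le0.7$ and $F<1.46$. So $k<2G$, and
$$
mL\le\frac{2G+1}{5G^2}+\frac1G<\frac12.
$$
In particular $L<\frac18$, and $H>\frac52$ by \eqref{upper}. The derived roots $y_i$ of order $m$ satisfy
$$
\sum_{i=1}^m\left(\frac G{y_i}-1-\log\frac G{y_i}\right)=m\left(\frac GH-1\right)<\frac12.
$$
Each summand is nonnegative, and $u-1-\log u>\frac12$ for $u\ge\frac{12}5$. Thus every $y_i$ exceeds $5G/12\ge\frac54$. By concavity, $\log(1-u)\ge-\frac54u\log5$ for $0\le u\le\frac45$. Taking $u=1/y_i$, we find that
$$
\frac1m\sum_{i=1}^m\log(y_i-1)\ge\log G-\frac{5\log5}{4H}>\log3-\frac12\log5>0.
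$$
So the derived roots of $z-1$ of order $m$ are positive and have product greater than $1$. Maclaurin's inequality gives $p_i(z-1)\ge1$ for all $i\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The numbers $z_i$ in \eqref{poly} are positive, and they are the roots of a monic integer polynomial. Splitting them into conjugate systems factors $f$ into polynomials that again satisfy the hypothesis. The join of balanced complexes is balanced, and its face polynomial is the product of theirs. We may therefore assume that $z$ is a conjugate system.

If $d\le1$, the result is trivial. If $d=2$, then $a_2\le\lfloor a_1^2/4\rfloor$, so there is a bipartite graph with $a_1$ vertices and $a_2$ edges. If $d\ge3$, then $a_d\ge1$ and Maclaurin's inequality give $a_i\ge\binom di$ for all $i$. Apply Theorem~\ref{strong} with $k=d-1$ and delete the surplus faces of size $d$.
\end{proof}

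\section{Flag complexes}\label{flag}

A complex is {\em flag} if its faces are the cliques of a graph. We close with an application of Theorem~\ref{main} to flag complexes, and with a limit on how far the theorem can be strengthened.

A polynomial $h$ of degree $n$ with $h(t)=t^nh(1/t)$ has a unique expansion $\sum_i\gamma_it^i(1+t)^{n-2i}$, and $\sum_i\gamma_it^i$ is its {\em $\gamma$-polynomial} \cite{Gal}. Nevo and Petersen \cite{NP} conjectured that when $h$ is the $h$-polynomial of a flag homology sphere, the $\gamma$-polynomial is a face polynomial, and more strongly that it is the face polynomial of a balanced complex.

\begin{theorem}\label{gamma}
Let $h$ be a palindromic polynomial with positive integer coefficients, constant term $1$ and only real roots. Then its $\gamma$-polynomial is the face polynomial of a balanced complex.
\end{theorem}

\begin{proof}
The $\gamma_i$ are integers and $\gamma_0=1$. As in \cite{Gal}, pair each root of $h$ other than $-1$ with its reciprocal. A pair contributes a factor
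$$
(1+rt)(1+t/r)=(1+t)^2+(r+1/r-2)t,
$$
where $r>1$. So the $\gamma$-polynomial is $\prod(1+(r+1/r-2)t)$, and Theorem~\ref{main} applies.
\end{proof}

The $h$-polynomial of the barycentric subdivision of a simplicial sphere is real-rooted \cite{BW}, so Theorem~\ref{gamma} recovers the theorem of Nevo, Petersen and Tenner \cite{NPT} for these spheres. By \cite{Ath}, it also covers the barycentric subdivisions of boundaries of cubical polytopes. It does not cover all flag spheres, since their $h$-polynomials can have non-real roots \cite{Gal}.

Frohmader \cite{Froh} proved that the face polynomial of a flag complex is also that of a balanced complex. As the polynomials \eqref{poly} with integer $z_i$ come from flag complexes, one might expect the same of all of them. This is false.

\begin{theorem}\label{notflag}
For every sufficiently large $d$ there is a polynomial of degree $d$, with positive integer coefficients, constant term $1$ and only real roots, which is not the face polynomial of any flag complex.
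\end{theorem}

\begin{proof}
We perturb Chebyshev polynomials, in the manner of Robinson \cite{Rob}. Define integer polynomials by $C_0=2$, $C_1=x$ and $C_{j+1}=xC_j-4C_{j-1}$, so that $C_j(4\cos\theta)=2^{j+1}\cos j\theta$. Consider the monic polynomials
$$
C_d+\sum_{j=0}^{d-1}b_jC_j,\qquad b_j\in\mathbb Z,\quad 0\le b_j<2^{d-j}/d.
$$
There are at least $2^{d(d+1)/2}/d^d$ of them. On $[-4,4]$ the sum is less than $2^{d+1}$ in absolute value. Each polynomial therefore alternates in sign at the $d+1$ points $4\cos(i\pi/d)$, and has $d$ roots in $(-4,4)$. Adding $4$ to the roots gives the same number of polynomials \eqref{poly} with $0<z_i<8$.

A graph whose cliques are counted by one of these has $\sum z_i<8d$ vertices, and its complement has $\binom{a_1}2-a_2=\frac12\sum z_i(z_i-1)<28d$ edges. There are only $2^{O(d\log d)}$ such graphs, which is too few when $d$ is large.
\end{proof}

The proof does not exhibit an example. It would be interesting to know the least degree in which one occurs.

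\end{document}
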